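\documentclass[english,12pt]{amsart}
\usepackage{babel,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\CP}{{\bf C}P}
\newcommand{\db}{\overline{\partial}}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title[Embedding taut foliations in $\CP^3$]{Embedding taut foliations in complex projective $3$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{32V30; 57R30; 57R40}
\keywords{Levi-flat manifold, taut foliation, CR embedding, Whitney trick}

\begin{abstract}
We show that a closed $3$-manifold with a taut foliation by Riemann surfaces embeds in $\CP^3$, holomorphically along the leaves and with any prescribed finite regularity. The dimension of the target is optimal.
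\end{abstract}

\maketitle

\section{Introduction}

A \textit{Levi-flat $3$-manifold} is a smooth manifold $M$ covered by flow boxes with coordinates $(z,t)\in\C\times\R$, the changes of coordinates being of the form $(z'(z,t),t'(t))$ with $z'$ holomorphic in $z$. It is foliated by Riemann surfaces, and a map is called \textit{CR} if it is holomorphic on each leaf. A closed Levi-flat $3$-manifold is \textit{taut} if it carries a closed $2$-form which is positive on the leaves. For oriented $M$, D.~Sullivan \cite{Su} showed that this holds exactly when every leaf meets a closed transversal.

The Fubini--Study form shows that tautness is necessary for the existence of a $C^2$ CR embedding in a projective space. T.~Ohsawa and N.~Sibony \cite{OS,Oh} proved the converse: for every finite $r$, a positive line bundle gives a CR embedding of class $C^r$ in some $\CP^N$. Another proof is due to C.-Y.~Hsiao and G.~Marinescu \cite{HM}, and M.~Adachi \cite{Ad} showed that their statement fails for $r=\infty$. Related results for laminations were obtained by \'E.~Ghys \cite{Gh}, M.~Gromov \cite{Gr} and B.~Deroin \cite{De2}.

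These works leave open the least value of $N$. The complex secants of $M$ sweep out a set of real dimension at most $8$, so generic projections bring $N$ down to $4$, and to our knowledge this was the best general bound. One more projection may create isolated double points, which survive small perturbations. Our purpose is to show that they can be avoided.

\begin{thm}\label{main}
Let $M$ be a closed taut Levi-flat $3$-manifold. For every integer $r\geq 1$ there is a CR embedding $M\rightarrow\CP^3$ of class $C^r$.
\end{thm}

The complex structure of the leaves is prescribed, and nothing is assumed about the dynamics of the foliation. For instance, every smooth family of compact Riemann surfaces over the circle is realized by pairwise disjoint smooth algebraic curves in $\CP^3$. Since two plane curves always meet, these examples show that $\CP^3$ cannot be replaced by $\CP^2$.

The theorem is the CR analogue, in dimension three, of H.~Whitney's embedding of $n$-manifolds in $\R^{2n}$ \cite{Wh}. Whitney creates a double point when necessary, and cancels two of them by pushing one sheet across a disc. Both operations have small support, so neither can be performed on a CR map. We perform them instead on a map $(f,\varphi):M\rightarrow\CP^1\times\C^2$ in which only $f$ is CR, keeping $f$ fixed. Fibred Whitney tricks appear in the work of S.~Melikhov \cite{Me}, for maps $f$ which do not lower the dimension.

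It remains to make $\varphi=(\varphi_1,\varphi_2)$ holomorphic along the leaves. For this we use the quaternionic identity underlying the twistor fibration of $\CP^3$. Put $\varphi^*=(-\overline{\varphi}_2,\overline{\varphi}_1)$. If $\varphi$ embeds a fibre of $f$, then so does $\varphi+Q\varphi^*$ for \textit{every} complex number $Q$, and so does $\varphi^*$. We may therefore let $Q$ be a rational function of $f$. Its poles will hide those which are needed for a rational approximation of $\varphi$ in the direction of $\CP^1$. Adding poles with small coefficients is a familiar device for Runge theorems on compact curves; see \cite{Go}.

Here is the plan. In section \ref{sec:mero} we solve the $\db$-equation along the leaves, construct $f$, and prove that the space of pairs of points with the same image is connected. In section \ref{sec:whitney} we construct $\varphi$. In section \ref{sec:approx} we replace it by a CR section of $f^*\cO(n)^2$ for a large odd integer $n$. In section \ref{sec:proof} we identify $\cO(n)^2$ with the normal bundle of a rational space curve, and embed $M$ near that curve.

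From now on $M$ is connected and $r\geq5$ is fixed.

\section{A meromorphic function}\label{sec:mero}

Positivity on the leaves is an open condition, so there is a closed $2$-form with integral periods which is positive on the leaves. It is the Chern form of a unitary connection on a line bundle $L_0$. Solving the $\db$-equation in the plaques, with $t$ as a parameter, gives smooth local CR frames $u$ of $L_0$. They satisfy $|u|^2=e^{-\psi}$ with $\psi_{z\bar z}>0$ (compare \cite[Lemma 1]{MT}).

The first lemma is a form of the results of \cite{OS}. We prove it by summing localized solutions and correcting the error by successive approximations, as Deroin does with fuchsian series in \cite{De1,De2}.

\begin{lem}\label{dbar}
If $k$ is large, the bundle $L=L_0^k$ has the following properties.

(a) Every leafwise $(0,1)$-form of class $C^r$ with values in $L$ is the $\db$ of a section of class $C^r$.

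(b) At every point, the jet $(s,s_z,s_{zz},s_t)$ of a global CR section $s$ of class $C^r$ can be prescribed arbitrarily in $\C^4$.
\end{lem}

\noindent\textit{Proof.} Take a finite partition of unity $(\theta_i)$, each $\theta_i$ being supported in a flow box with a frame $u$ as above. Let $v=e^{\psi/2}u$ be the corresponding unitary frame. We measure $C^r$ norms by the components in the frames $v^k$. A change of box multiplies these norms by at most $O(k^r)$. Put
\[H(z,\zeta,t)=\psi_z(\zeta,t)(z-\zeta)+\tfrac12\psi_{zz}(\zeta,t)(z-\zeta)^2+\tfrac12\big(\psi(\zeta,t)-\psi(z,t)\big).\]
For fixed $\zeta$ the section $e^{kH}v^k$ is CR. By Taylor's formula there are $c,\eta>0$ such that $\mathrm{Re}\,H\leq-c|z-\zeta|^2$ for $|z-\zeta|\leq\eta$. We take $\eta$ so small that the $2\eta$-neighbourhood of the support of $\theta_i$ lies in its box. Let $\chi$ be a bump function on $\C$, supported in $\{|z|<\eta\}$ and equal to $1$ on $\{|z|\leq\eta/2\}$.

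Given a form $g$, write $\theta_ig=g_iv^kd\bar z$ and set
\[Tg=\sum_i\left(\frac1\pi\int e^{kH(z,\zeta,t)}\,\frac{\chi(z-\zeta)}{z-\zeta}\,g_i(\zeta,t)\,d\mathrm{Area}(\zeta)\right)v^k.\]
Then $\db Tg=g+Rg$, where $R$ is given by the same formula with $\db\chi$ in place of $\chi$. After taking $z-\zeta$ as the variable of integration, we can differentiate $r$ times under the integral. This gives, for the operator norms on $C^r$,
\[\|T\|=O(k^N),\qquad\|R\|=O(k^Ne^{-ck\eta^2/4}),\]
where $N$ depends only on $r$. For large $k$, the operator $T(I+R)^{-1}$ is thus a right inverse of $\db$ of norm $O(k^N)$. This proves (a).

Let $(\zeta,t_0)$ be a point of the support of $\theta_i$, and let $\mu$ be one of the functions $1$, $z-\zeta$, $(z-\zeta)^2$, $t-t_0$. The $\db$ of the section
\[\mu\,\chi(z-\zeta)\chi(t-t_0)\,e^{kH(z,\zeta,t)}v^k\]
is exponentially small in $C^r$ norm, uniformly in the point. An exponentially small correction therefore makes this section CR. In the frame $e^{kH}v^k$, the jets at $(\zeta,t_0)$ of the four corrected sections tend to those of the four functions $\mu$, which form a basis of $\C^4$. This proves (b). \qed

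\medskip

We fix such an $L$. The next lemma provides a Lefschetz pencil in the sense of D.~Mart\'inez Torres \cite{MT}.

\begin{lem}\label{pencil}
There are CR sections $s_0,s_1$ of $L$, of class $C^r$ and without common zero, such that $f=[s_0:s_1]:M\rightarrow\CP^1$ has the following properties. The set $\Sigma$ of critical points of $f$ along the leaves is a $C^r$ link transverse to the leaves. These critical points are nondegenerate, and the restriction of $f$ to $\Sigma$ is an immersion.
\end{lem}

\noindent\textit{Proof.} By compactness, some finite dimensional space $V_0$ of CR sections has property (b) at every point. For $s=(s_0,s_1)\in V_0^2$, each of the conditions
\[s=0,\qquad\mathrm{rank}(s,s_z,s_{zz})\leq1,\qquad\mathrm{rank}(s,s_z,s_t)\leq1\]
has real codimension $4$ in the space of jets. Since $\dim M=3$, almost every $s$ satisfies them nowhere. Then $f_{zz}\neq0$ and $f_t\neq0$ at every zero of $f_z$. By Cauchy's formula $f_z$ is of class $C^r$, and the implicit function theorem finishes the proof. \qed

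\medskip

We have $L=f^*\cO(1)$. Outside $\Sigma$, the map $f$ is a submersion and its fibres $M_w=f^{-1}(w)$ are curves transverse to the leaves. Define
\[Z=\{(p,p')\in M\times M: f(p)=f(p')\},\qquad Z^\circ=Z\cap(M-\Sigma)^2.\]
Then $Z^\circ$ is a $4$-manifold, in which the diagonal of $M-\Sigma$ is a hypersurface.

\begin{lem}\label{connected}
The manifold $Z^\circ$ is connected.
\end{lem}

\noindent\textit{Proof.} We first show that $Z$ is connected, by the Morse-theoretic argument of Andreotti and Frankel \cite{AF}. The set $Z$ is the zero locus of
\[\rho(p,p')=|s_0(p)\otimes s_1(p')-s_1(p)\otimes s_0(p')|^2.\]
Outside $Z$, the Levi form of $\log\rho$ is negative definite on the products of leaves, which are complex surfaces. Given $\varepsilon>0$, choose a smooth Morse function $\rho'$ so $C^2$-close to $\rho$ that $|\rho'-\rho|<\varepsilon/2$ and that $\log\rho'$ has the same property on $\{\rho'\geq\varepsilon\}$. The critical points of $\rho'$ in this set have index at least $2$. As $M\times M$ is connected, so is $\{\rho'\leq\varepsilon'\}$ for a regular value $\varepsilon'\in(\varepsilon,2\varepsilon)$. This set contains $Z$ and is contained in $\{\rho\leq3\varepsilon\}$. Hence $Z$ is connected.

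It now suffices to show that each $(p,p')\in Z$ has an open neighbourhood in which $Z^\circ$ is connected and dense. If at most one of $p,p'$ lies in $\Sigma$, then $Z$ is a manifold near $(p,p')$, and $Z-Z^\circ$ has codimension $2$ in it.

If both lie in $\Sigma$, choose flow boxes of class $C^r$ in which $f$ is written $c_1(t)+z^2$ and $c_2(t')+z'^2$. The equation of $Z$ is
\[(z-z')(z+z')=\kappa(t,t'),\qquad\kappa(t,t')=c_2(t')-c_1(t).\]
Take the neighbourhood where $|z\pm z'|<\varepsilon$ and $(t,t')$ lies in a square on which $|\kappa|<\varepsilon^2$. The set $Z^\circ$ is dense in it, and its projection onto the square is a surjective submersion. Over $\{\kappa\neq0\}$ the fibres are annuli with finitely many points removed. The set $\{\kappa\neq0\}$ is dense in the square because $dc_1/dt\neq0$. An open surjection onto a connected space, with connected fibres over a dense set, has a connected source. \qed

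\section{A fibred Whitney trick}\label{sec:whitney}

Fix a Riemannian metric on $M$. Replacing the diagonal of $M\times M$ by the unit tangent bundle gives a compact space. Let $B$ be the closed subset formed by the pairs $(p,p')\in Z$ with $p\neq p'$ and by the unit vectors of $\ker df$. It projects to $\CP^1$, and we write $B_w$ for the fibre over $w$.

\begin{defn}
The \textit{divided difference} of a $C^1$ function $g$ on $M$ is the continuous function on $B$ given by
\[\nabla g(p,p')=\frac{g(p)-g(p')}{\mathrm{dist}(p,p')},\qquad\nabla g(v)=dg(v).\]
\end{defn}

The map $(f,g)$ is an embedding if and only if $\nabla g$ has no zero. The operator $\nabla$ commutes with complex conjugation and with multiplication by functions of $f$. In particular it is defined on sections of $f^*E$, for any vector bundle $E$ over $\CP^1$.

\begin{prop}\label{smooth}
There is a map $\varphi:M\rightarrow\C^2$ of class $C^r$, which is CR near $\Sigma$, such that $(f,\varphi)$ is an embedding.
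\end{prop}

\noindent\textit{Proof.} Identify $\C^2$ with $\R^4$. A \textit{double pair} of $\varphi$ is a pair of distinct points with the same image under $(f,\varphi)$. We call $\varphi$ \textit{admissible} if it is of class $C^r$ and CR near $\Sigma$, if $(f,\varphi)$ is an immersion without triple points, and if every double pair is a nondegenerate zero in $Z^\circ$ of
\[\delta\varphi(p,p')=\varphi(p)-\varphi(p').\]
An admissible map has finitely many double points. Admissibility and the number of double points are preserved by $C^1$-small changes of class $C^r$ with compact support in $M-\Sigma$.

Admissible maps exist. Indeed, near $\Sigma$ there is a projection $\varpi$ onto $\Sigma$ along the plaques. Trivialize the tangent bundle of the leaves along $\Sigma$. A partition of unity on $\Sigma$, composed with $\varpi$, then produces a CR function $z$ vanishing on $\Sigma$ with $dz\neq0$ along the leaves. If $\iota:\Sigma\rightarrow\C$ is an embedding, then $(z,\iota\circ\varpi)$ is a CR embedding of a closed neighbourhood $\mathcal N$ of $\Sigma$. Extend it to $M$, and make a small generic perturbation outside a smaller neighbourhood. There is no double pair in $\mathcal N\times\mathcal N$. Elsewhere, a failure of immersion, a double pair with a point on $\Sigma$, and a triple point impose respectively $4$, $4$ and $8$ equations on manifolds of dimension $3$, $2$ and $5$. So they do not occur, and the double pairs are nondegenerate by transversality.

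It remains to show that the number of double points of an admissible map can be lowered, if it is not zero. We create one double point and then cancel two.

\medskip

\textit{Step 1: creation.} Let $h_0:[0,\infty)\rightarrow[0,1]$ be smooth, with $h_0'<0$ on $[0,2)$, $h_0=0$ on $[2,\infty)$ and $h_0(1)=1/2$. With $h=h_0(\tau^2+\sigma^2+a^2)$, consider the following variant of Whitney's immersion:
\begin{equation}\label{kink}
(\tau,\sigma,a)\longmapsto\big(a(1-2h),\ h,\ \tau ah,\ \pm\sigma ah\big).
\end{equation}
It equals $(a,0,0,0)$ outside a ball, and its derivative in $a$ never vanishes. Suppose that it takes the same value at $(\tau,\sigma,a)$ and $(\tau,\sigma,b)$ with $a>b$. The first two components give $h>0$, then $b=-a$, then $h=1/2$. The last two give $\tau=\sigma=0$. Thus $(a,b)=(1,-1)$. At this pair the difference of the two values has differential
\[\big(-4h_0'(1)(da-db),\ 2h_0'(1)(da+db),\ d\tau,\ \pm d\sigma\big).\]
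It is invertible, and the sign of its determinant depends on the choice of $\pm$.

Let $(p,p')$ be a double pair of $\varphi$. By Lemma \ref{connected}, there is a path in $Z^\circ$ from $(p,p')$ to the diagonal. Stop it shortly before it first reaches the diagonal. Its end then consists of two nearby points $(\tau,\sigma,a)$ and $(\tau,\sigma,b)$ of a box of $M-\Sigma$ in which $f=(\tau,\sigma)$, and we may assume $a>b$. Choose a point $q$ of this box with $f(q)\neq f(p)$ which belongs to no double pair. Near the image of $q$ there are coordinates on $\CP^1\times\R^4$, respecting the projection to $\CP^1$, in which $\varphi=(a,0,0,0)$ and no other sheet is present. Insert there a rescaled copy of \eqref{kink}, and continue the path within $\{a>b\}$ to the new double pair. We keep the name $\varphi$ for the new map. The sign $\pm$ will be chosen below.

\medskip

\textit{Step 2: coordinates along the path.} We have a path $(\alpha(\tau),\beta(\tau))$ in $Z^\circ$, disjoint from the diagonal, which joins two double pairs at $\tau=0$ and $\tau=1$. Prolong it to a compact interval $I$ containing $[0,1]$ in its interior. By general position, we may assume that $\alpha$ and $\beta$ are disjoint embedded arcs which avoid the points of all other double pairs. We may also assume that $\lambda=f\circ\alpha=f\circ\beta$ is an immersion with finitely many transverse self-crossings, all at parameters in $(0,1)$.

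Extend $\lambda$ to an immersion $\Lambda(\tau,\sigma)$ of a thin strip in $\CP^1$. Choose coordinates $(\tau,\sigma,a)$ near $\alpha$ and $(\tau,\sigma,b)$ near $\beta$ in which $f=\Lambda(\tau,\sigma)$ and each arc is the $\tau$-axis. Define four vectors of $\R^4$ by
\begin{gather*}
\varphi(\alpha(\tau))-\varphi(\beta(\tau))=\tau(1-\tau)X_0(\tau),\\
X_1=\partial_a\varphi\circ\alpha,\qquad X_2=\partial_b\varphi\circ\beta,\qquad X_3=\partial_\sigma\varphi\circ\alpha-\partial_\sigma\varphi\circ\beta.
\end{gather*}
By nondegeneracy they form a basis at $\tau=0$ and at $\tau=1$. We choose the sign in \eqref{kink} so that these two bases have the same orientation.

Let $S_\tau$ be the segment from $\varphi(\alpha(\tau))$ to $\varphi(\beta(\tau))$. We claim that, after changing $\varphi$ near a compact subarc of $\alpha((0,1))$ without changing the double pairs, we have for all $\tau\in[0,1]$:

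\medskip

(i) $X_0,X_1,X_2,X_3$ form a basis.

(ii) If $x\in M_{\lambda(\tau)}$ and $\varphi(x)\in S_\tau$, then $x=\alpha(\tau)$ or $x=\beta(\tau)$.

(iii) If $\tau'\neq\tau$ and $\lambda(\tau')=\lambda(\tau)$, then $S_\tau\cap S_{\tau'}=\emptyset$.

\medskip

Linear dependence of three vectors in $\R^4$ has codimension $2$. A small perturbation therefore makes $X_0,X_1,X_2$ independent along the path. By the choice of orientation, there is a vector $Y(\tau)$, with compact support in $(0,1)$, such that $X_3+Y$ completes them to a basis. Let $\chi$ be a bump function of small support with $0\leq\chi\leq1$, equal to $1$ near $0$. Near $\alpha$, add to $\varphi$ the term
\[\sigma\,\chi(\sigma/\varepsilon)\,\chi(a)\,Y(\tau).\]
This replaces $X_3$ by $X_3+Y$ and leaves the other three vectors unchanged. The added term and its derivative in $a$ are $O(\varepsilon)$, so its divided difference is $O(\varepsilon)$. Its support stays in a fixed compact set containing no point of a double pair. Hence $\nabla\varphi$ acquires no new zero when $\varepsilon$ is small, and (i) holds.

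By (i), the vectors $X_1$ and $X_2$ are not parallel to $X_0$. So (ii) holds for $x$ close to $\alpha(\tau)$ or $\beta(\tau)$. It then holds for all $x$ when $\tau$ is close to $0$ or $1$, because $S_\tau$ is short and there are no triple points. These facts are stable under small perturbations of the kind considered. The remaining pairs $(\tau,x)$ with $f(x)=\lambda(\tau)$ lie in two manifolds of dimension $2$, according to whether $x\in\Sigma$ or not. Collinearity of three points of $\R^4$ has codimension $3$, and two segments of $\R^4$ are generically disjoint. A last small perturbation near $\alpha$ thus gives (ii) and (iii).

\medskip

\textit{Step 3: cancellation.} Shrink $I$ so that (i) holds on $I$. Choose a smooth function $g\geq0$, with compact support in the interior of $I$, such that $g(\tau)>\tau(1-\tau)$ on $I$. Take it uniformly close to $\max(\tau(1-\tau),0)$, with support close to $[0,1]$. By (i) and compactness, (ii) and (iii) remain true, for $\tau,\tau'$ in the support of $g$, for the segments
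\[S'_\tau=\{\varphi(\alpha(\tau))-uX_0(\tau):0\leq u\leq g(\tau)\}.\]
Define
\[\varphi_\varepsilon=\varphi-\chi(\sigma/\varepsilon)\,\chi(a/\varepsilon)\,g(\tau)X_0(\tau)\]
in the box $W_\varepsilon=\{\tau\in\mathrm{supp}\,g,\ |\sigma|\leq\varepsilon,\ |a|\leq\varepsilon\}$ around $\alpha$, and $\varphi_\varepsilon=\varphi$ elsewhere. In $W_\varepsilon$ we have $\partial_a\varphi_\varepsilon=X_1+o(1)$ modulo $X_0$, as $\varepsilon\rightarrow0$. So $(f,\varphi_\varepsilon)$ is an immersion for small $\varepsilon$.

We claim that, for small $\varepsilon$, no double pair of $\varphi_\varepsilon$ has a point in $W_\varepsilon$. Otherwise take such pairs $(x,x')$ along a sequence $\varepsilon\rightarrow0$, with $x=(\tau,\sigma,a)\in W_\varepsilon$. After extraction, $x$ tends to some $\alpha(\tau_0)$ and $\varphi_\varepsilon(x)$ tends to a point of $S'_{\tau_0}$. Using (ii) if $x'\notin W_\varepsilon$ and (iii) if $x'\in W_\varepsilon$, we see that $x'$ tends to $\alpha(\tau_0)$ or to $\beta(\tau_0)$. As $\Lambda$ is locally injective, $x'$ has the same coordinates $(\tau,\sigma)$ as $x$.

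In the first case $x'=(\tau,\sigma,a')$. Modulo $X_0(\tau)$ we get
\[(a-a')(X_1+o(1))=0,\]
so $x=x'$, which is absurd. In the second case $x'=(\tau,\sigma,b)$. Modulo $X_0(\tau)$ we get
\[aX_1-bX_2+\sigma X_3=o(|a|+|b|+|\sigma|),\]
so $a=b=\sigma=0$ by (i). But then
\[\varphi_\varepsilon(x)-\varphi_\varepsilon(x')=\big(\tau(1-\tau)-g(\tau)\big)X_0(\tau)\neq0.\]
This proves the claim.

The two double points at the ends of the path have disappeared, and the others are unchanged. The map $\varphi_\varepsilon$ is of class $C^{r-1}$, and a $C^1$-small smoothing near $W_\varepsilon$ makes it admissible. It has one double point fewer than the map with which we started. The proposition follows by induction. \qed

\section{Approximation by CR sections}\label{sec:approx}

Let $\mathcal H$ be the space of CR sections of $L^2=f^*\cO(2)$ of class $C^r$. An element $A$ of $\mathcal H\otimes\cO(-2)_w$ defines a function on $M_w$, and has a divided difference $\nabla A$ on $B_w$. We first treat one fibre at a time.

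\begin{lem}\label{fibre}
Let $w\in\CP^1$, and let $g:M\rightarrow\C$ be of class $C^r$ and CR near $M_w\cap\Sigma$. There is $A\in\mathcal H\otimes\cO(-2)_w$ such that $\nabla A=\nabla g$ on $B_w$.
\end{lem}

\noindent\textit{Proof.} Let $\theta$ be a smooth function, equal to $1$ near $M_w\cap\Sigma$ and supported in an open set where $g$ is CR. Near the transverse curve $M_w-\Sigma$, let $\varpi$ be the projection onto that curve along the plaques. The function
\[\tilde g=(\theta\circ\varpi)\,g+((1-\theta)g)\circ\varpi\]
is CR near this curve, and equals $g$ where $\theta\circ\varpi=1$. Gluing it with $g$ near $M_w\cap\Sigma$, we obtain a CR function $\tilde g$ on a neighbourhood of $M_w$. It agrees with $g$ on $M_w$ and near $M_w\cap\Sigma$. Hence $\nabla\tilde g=\nabla g$ on $B_w$.

Let $\ell,\ell'$ be two independent linear combinations of $s_0,s_1$, with $\ell$ vanishing on $M_w$. Let $\chi$ be a smooth function, equal to $1$ near $M_w$ and supported in the domain of $\tilde g$. By Lemma \ref{dbar}, there is a $C^r$ section $u$ of $L$ with $\db u=\tilde g\,\ell'^2\,\db\chi/\ell$. Then
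\[A=\chi\tilde g\,\ell'^2-\ell u\]
belongs to $\mathcal H$. Near $M_w$ we have $A/\ell'^2=\tilde g-(\ell/\ell')(u/\ell')$. Since $\ell/\ell'$ is a function of $f$ vanishing at $w$, the last term has zero divided difference on $B_w$. \qed

\medskip

The second lemma concerns only the Riemann sphere.

\begin{lem}\label{runge}
Let $E$ be a direct sum of copies of $\cO(-2)$, with a Hermitian metric. Let $U\subset\CP^1$ be open, with $\infty\notin\overline U$. Let $A,A^*$ be smooth sections of $E$, with $A$ holomorphic near $\overline U\cup\{\infty\}$, and let $\delta>0$. Then there exist an odd number $J\geq3$ of points $w_j\in\C-\overline U$, a rational function $Q$ with polar divisor $3\sum w_j$, and a rational section $\Pi$ of $E$ with polar divisor at most $3\sum w_j$, such that $|Q|\leq\delta$ on $U$ and
\begin{equation}\label{approx}
|\Pi-A-QA^*|\leq\delta(1+|Q|)\quad\text{outside the points }w_j.
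\end{equation}
\end{lem}

\noindent\textit{Proof.} Trivialize $\cO(-2)$ over $\C$ by $dw$. A section is holomorphic at infinity when its coefficient is holomorphic for large $w$ and is $O(|w|^{-2})$. Hence
\[A(w)=\frac1\pi\int\frac{A_{\bar\zeta}(\zeta)}{w-\zeta}\,d\mathrm{Area}(\zeta),\qquad\int A_{\bar\zeta}\,d\mathrm{Area}=0.\]
For small $h$, cover the support of $A_{\bar\zeta}$ by an odd number $J\geq3$ of squares of a grid of mesh $h$. We can take them all in a compact subset of $\C-\overline U$ independent of $h$. Let $w_j$ be their centres, and let $r_j$ be the integral of $A_{\bar\zeta}/\pi$ over the $j$-th square. Thus $J=O(h^{-2})$, $r_j=O(h^2)$ and $\sum r_j=0$. With $\rho=h^{3/2}$, put
\[R=\sum_j\frac{r_j}{w-w_j},\qquad Q=\sum_j\frac{\rho^3}{(w-w_j)^3},\qquad\Pi=R+\sum_j\frac{\rho^3A^*(w_j)}{(w-w_j)^3}.\]
The section $\Pi$ is holomorphic at infinity.

Fix a large closed disc $D$ whose interior contains this compact set. The constants $C$ below are independent of $h$. For $w\in D$, let $w_i$ be a nearest centre and let $d=|w-w_i|$. The other centres are at distance at least $h/2$ from $w$, and
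\[\sum_{j\neq i}|w-w_j|^{-2}\leq Ch^{-2}|\log h|,\qquad\sum_{j\neq i}|w-w_j|^{-3}\leq Ch^{-3}.\]
Therefore $|Q|=(\rho/d)^3+O(h^{3/2})$. In particular $\rho/d$ and $(\rho/d)^2$ are at most $2(1+|Q|)$.

A square whose centre is at distance at least $2h$ from $w$ contributes at most $Ch^3|w-w_j|^{-2}$ to $|A-R|$. The boundedly many other squares contribute at most $C(h+h^2/d)$. So
\[|A-R|\leq C\big(h|\log h|+h^{1/2}\rho/d\big).\]
Since $A^*$ is Lipschitz on $D$, we also have
\[|\Pi-R-QA^*|\leq C\sum_j\frac{\rho^3}{|w-w_j|^2}\leq C\big(\rho\,(\rho/d)^2+h^{5/2}|\log h|\big).\]
Together these give $|\Pi-A-QA^*|\leq Ch^{1/2}(1+|Q|)$ on $D$.

On $U$, and outside the interior of $D$, we have $Q=O(\rho^3J)=O(h^{5/2})$. The section $\Pi-A$ is holomorphic on the disc $\CP^1-D$ and is $O(h^{1/2})$ on its boundary. By the maximum principle it is $O(h^{1/2})$ on this disc. It suffices to take $h$ small. \qed

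\begin{prop}\label{section}
For some odd integer $n\geq9$, the bundle $f^*\cO(n)^2$ has a CR section
\[\Psi=\sum_i g_i\,P_i(s_0,s_1),\qquad g_i\in\mathcal H,\quad P_i\in H^0(\CP^1,\cO(n-2))^2,\]
the sum being finite, such that $\nabla\Psi$ has no zero.
\end{prop}

\noindent\textit{Proof.} Let $\varphi$ be given by Proposition \ref{smooth}. Put $c=\min_B|\nabla\varphi|>0$ and $\varphi^*=(-\overline\varphi_2,\overline\varphi_1)$. The vectors $\nabla\varphi$ and $\nabla\varphi^*$ of $\C^2$ have the same norm and are orthogonal for the Hermitian product. So for all $Q\in\C$,
\begin{equation}\label{quaternion}
|\nabla\varphi+Q\nabla\varphi^*|\geq c\sqrt{1+|Q|^2}\geq\tfrac{c}{\sqrt2}(1+|Q|).
\end{equation}

For a finite dimensional space $V\subset\mathcal H$, let $E=V^2\otimes\cO(-2)$. A continuous section $A$ of $E$ defines a continuous map $\nabla A:B\rightarrow\C^2$, equal to $\nabla(A(w))$ on $B_w$. Pointwise we have $|\nabla A|\leq C_V|A|$.

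Apply Lemma \ref{fibre} to the two components of $\varphi$. Since $B$ is compact, the exact equality over a point $w$ gives an approximate equality over a neighbourhood of $w$. A finite partition of unity on $\CP^1$ then yields $V$ and a smooth section $A$ of $E$ such that
\begin{equation}\label{first}
|\nabla A-\nabla\varphi|<c/8\quad\text{on }B.
\end{equation}

The compact set $K=f(\Sigma)$ has zero area. Choose the coordinate $w$ so that $\infty\notin K$. By the Hartogs--Rosenthal theorem \cite{HR}, every continuous function on a compact plane set of zero area is a uniform limit of rational functions with poles off that set. Using a cut-off function, we can therefore make $A$ holomorphic near $K$ by a uniformly small change, which preserves \eqref{first}. In the same way we make it holomorphic near $\infty$. Choose an open set $U\supset K$ such that $\infty\notin\overline U$ and $A$ is holomorphic near $\overline U$.

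The fibres over $\CP^1-U$ do not meet $\Sigma$, so Lemma \ref{fibre} applies to $\varphi^*$ on each of them. After enlarging $V$, we obtain a smooth section $A^*$ of $E$ on $\CP^1$ such that
\begin{equation}\label{second}
|\nabla A^*-\nabla\varphi^*|<c/8\quad\text{over }\CP^1-U.
\end{equation}

Now apply Lemma \ref{runge}, with $\delta\leq1$ so small that $C_V\delta\leq c/8$ and $\delta\max_B|\nabla A^*|\leq c/8$. Over a point of $\CP^1-U$ which is not a pole, \eqref{approx}--\eqref{second} give
\[|\nabla\Pi|\geq\big(\tfrac1{\sqrt2}-\tfrac18-\tfrac18\big)\,c\,(1+|Q|)>0.\]
Over $U$, where $|Q|\leq\delta$, they give
\[|\nabla\Pi|\geq c-c/8-c/8-c/4>0.\]
At a pole $w_j$, the section $\Pi/Q$ is holomorphic, and \eqref{approx} gives $|\Pi/Q-A^*|\leq\delta$. So $|\nabla(\Pi/Q)|\geq3c/4$ on $B_{w_j}$.

Put $n=3J$, and multiply $\Pi$ by a section of $\cO(n)$ with divisor $3\sum w_j$. The product is a holomorphic section of $V^2\otimes\cO(n-2)$ whose divided difference vanishes nowhere. Evaluating it at $(f(p),p)$, for $p\in M$, gives $\Psi$. \qed

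\section{Proof of the theorem}\label{sec:proof}

Write $n=2m+1$. The map
\[\gamma(x_0,x_1)=(x_0^{m+1},\ x_0^mx_1,\ x_0x_1^m,\ x_1^{m+1})\]
embeds $\CP^1$ as a smooth curve $\Gamma\subset\CP^3$. Rational space curves with balanced normal bundle are classical \cite{EV}, and for $\Gamma$ the verification is direct. By the Euler sequences, its normal bundle is the cokernel of the Jacobian map $d\gamma:\cO(1)^2\rightarrow\cO(m+1)^4$. The matrix
\[\nu=\begin{pmatrix}(m-1)x_1^m&-mx_0x_1^{m-1}&x_0^m&0\\0&x_1^m&-mx_0^{m-1}x_1&(m-1)x_0^m\end{pmatrix}\]
annihilates both partial derivatives of $\gamma$. Two of its minors are $(m-1)x_1^{2m}$ and $(m-1)x_0^{2m}$, so it has rank $2$ everywhere. Hence the sequence
\[0\longrightarrow\cO(1)^2\stackrel{d\gamma}{\longrightarrow}\cO(m+1)^4\stackrel{\nu}{\longrightarrow}\cO(n)^2\longrightarrow0\]
is exact, and it identifies the normal bundle of $\Gamma$ with $\cO(n)^2$.

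Twist this sequence by $\cO(-2)$. Since $H^1(\CP^1,\cO(-1))=0$, each $P_i$ of Proposition \ref{section} equals $\nu\widetilde P_i$ for some $\widetilde P_i\in H^0(\CP^1,\cO(m-1))^4$. Then $G=\sum g_i\widetilde P_i(s_0,s_1)$ is a CR section of $(L^{m+1})^4$ with $\nu G=\Psi$. For small $\varepsilon>0$, the formula
\[F_\varepsilon=[\gamma(s_0,s_1)+\varepsilon G]\]
defines a CR map $M\rightarrow\CP^3$ of class $C^r$. We show that it is an embedding.

Near a point of $\Gamma$, choose holomorphic coordinates $(w,y)\in\C\times\C^2$ in which $\Gamma=\{y=0\}$ and $w$ restricts to a coordinate of $\CP^1$. The functions $y$ trivialize the normal bundle. Over a small closed disc $D\subset\CP^1$ we have, in the $C^1$ topology on $f^{-1}(D)$,
\[F_\varepsilon=\big(f+O(\varepsilon),\ \varepsilon\Psi+O(\varepsilon^2)\big).\]
After division of the last two coordinates by $\varepsilon$, these maps converge in $C^1$ to $(f,\Psi)$. The limit is an injective immersion because $\nabla\Psi$ has no zero. So, for small $\varepsilon$, the map $F_\varepsilon$ is an injective immersion on the preimage of any slightly smaller disc.

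Cover $\CP^1$ by the interiors of finitely many of these smaller discs. If $F_\varepsilon(p)=F_\varepsilon(p')$, then $f(p)$ and $f(p')$ are at distance $O(\varepsilon)$, since $\gamma$ is an embedding. For small $\varepsilon$ they lie in a common disc of the cover, and therefore $p=p'$. Thus $F_\varepsilon$ is a CR embedding of $M$ in $\CP^3$ of class $C^r$. \qed

\end{document}
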